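# Exact ground-state energy for finite range interactions in high Landau levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-polarized electrons projected onto the $n$th Landau level. The interaction has a non-negative Fourier transform and a range anywhere between the Fermi wavelength and the Larmor radius. We show that Hartree-Fock theory gives the exact ground-state energy of the infinite system as $n\to\infty$, and we find this energy in closed form: at every filling fraction, the energy per electron is asymptotically that of the full level. It is attained by quasiperiodic charge-density waves whose Bragg peaks all lie close to zeros of the form factor. For a fixed potential with a strictly positive transform, we show in addition that every low-energy state consists of full and empty domains much larger than the magnetic length. This excludes uniform liquids. Finally, we extend both results to the Coulomb interaction in a quantum well of finite width.

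## I. INTRODUCTION

Electrons in a partially filled Landau level have no kinetic energy, so their ground state cannot be found by expanding in the interaction. In a high level, the index $n$ offers another expansion parameter. It separates the magnetic length $l$ from the Fermi wavelength $\lambda_F\sim l/\sqrt n$ and the Larmor radius $R=l\sqrt{2n+1}$. In this paper we use the limit $n\to\infty$ to obtain exact results at zero temperature.

Fogler, Koulakov and Shklovskii (FKS) [1] predicted stripe and bubble phases in high levels within the Hartree-Fock approximation. Experiments [2] and exact diagonalization [3] support this prediction at moderate $n$. Moessner and Chalker (MC) [4] showed that the approximation becomes exact at large $n$ for a hardcore interaction, in the uniform high-temperature phase and on a cylinder of finite circumference.

Potentials of non-zero range $d$ are less well understood. MC found that diagrams beyond Hartree-Fock then survive at large $n$. They also found that the uniform Tao-Thouless state [5] has a cohesive energy of the same order as a charge-density wave (CDW), and they left the ground state for $d\gtrsim l$ as an open problem. Fogler [6] later argued that for $d\gg l$ Laughlin liquids and CDWs both have the energy per electron of the full level, to leading order. We know of no exact determination of the energy for $d\sim l$, or for $\lambda_F\ll d\ll l$.

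We determine it throughout the window $\lambda_F\ll d\ll R$, for potentials with a non-negative Fourier transform. A simple lower bound (section III) turns out to be attained asymptotically by Slater determinants (section IV). Hartree-Fock theory is therefore exact for the ground-state energy, although it fails in the uniform phase. We then show that, for any fixed $d/l$, all low-energy states separate locally into full and empty regions (section V). Section VI treats the Coulomb interaction.

The construction extends an observation of FKS: a density wave costs no Hartree energy if its wavevector lies at a zero of the form factor. Exchange, however, favours sharply defined domains, and these require many harmonics. We build domains whose harmonics can all be placed near zeros at once.

Related ideas are known elsewhere. Sütő [7] found classical ground states by placing Bragg peaks where a non-negative potential vanishes. Diophantine alignment of the phases of Bessel functions is a standard device in lattice-point problems; see, for example, Ref. [8].

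## II. THE HAMILTONIAN

We set $l=1$ and place $N$ electrons on an $L_x\times L_y$ torus of area $A=2\pi N_\phi$. Wavevectors belong to the reciprocal lattice of the torus. The projection of $e^{i\mathbf q\cdot\mathbf r}$ onto level $n$ is $e^{-q^2/4}L_n(q^2/2)\,\tau_{\mathbf q}$, where $L_n$ is a Laguerre polynomial and $\tau_{\mathbf q}$ is a unitary guiding-centre operator, the same in every level. Let $\rho_{\mathbf q}=\rho_{-\mathbf q}^\dagger$ be the sum of $\tau_{\mathbf q}$ over electrons. Then [9]

$$
\tau_{\mathbf p}\tau_{\mathbf q}=e^{i\mathbf p\wedge\mathbf q/2}\tau_{\mathbf p+\mathbf q},\qquad
[\rho_{\mathbf p},\rho_{\mathbf q}]=i\,s(\mathbf p,\mathbf q)\,\rho_{\mathbf p+\mathbf q},\qquad
s(\mathbf p,\mathbf q)=2\sin\frac{\mathbf p\wedge\mathbf q}{2}. \tag{2.1}
$$

The trace of $\tau_{\mathbf q}$ vanishes unless $\mathbf q\in L_y\mathbb Z\times L_x\mathbb Z$.

With a neutralizing background, the projected Hamiltonian is

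$$
H=H_+-\frac{N}{2A}\sum_{\mathbf q\ne0}W_n(q),\qquad
H_+=\frac1{2A}\sum_{\mathbf q\neq0}W_n(q)\,\rho_{\mathbf q}^\dagger\rho_{\mathbf q}. \tag{2.2}
$$

Here $W_n=\tilde V\alpha_n$, where $\tilde V$ is the Fourier transform of the potential and $\alpha_n(q)=e^{-q^2/2}L_n(q^2/2)^2$. We use the standard facts $\alpha_n\le1$ and $\int_0^\infty\alpha_n\,q\,dq=1$. The energy per electron of the full level is $-X_n/2$, where

$$
X_n=\int\frac{d^2q}{(2\pi)^2}\,W_n(q). \tag{2.3}
$$

We consider two types of potential. In each, $\beta>0$ is a fixed exponent. The letters $C$ and $c$ denote positive constants independent of $n$ and of the system size.

*Finite range potentials* have

$$
\tilde V(q)=d^2v(qd),\qquad 0\le v(x)\le C(1+x)^{-1-\beta}, \tag{2.4}
$$

with $v$ continuous and not identically zero. The range $d$ may depend on $n$, provided $dR\to\infty$ and $d/R\to0$. Examples are Gaussians and the exponential potential $V_2$ of MC.

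*Coulomb potentials* are independent of $n$, are continuous for $q>0$, and satisfy

$$
0\le\tilde V(q)\le Cq^{-1}(1+q)^{-\beta}. \tag{2.5}
$$

The Coulomb interaction in a well of finite width is of this type, with $\beta=1$.

We always take the thermodynamic limit first: $L_x,L_y\to\infty$ and $N/N_\phi\to\nu\in(0,1)$, at fixed $n$. Let $e_n$ be the lower limit of the exact ground-state energy per electron. Let $e_n^{\rm HF}$ be the upper limit of the lowest energy per electron among Slater determinants.

## III. THE LIMIT $n\to\infty$

### A. The form factor

Define $\theta_n(q)=\int_0^q(R^2-t^2/4)^{1/2}\,dt=qR+O(q^3/R)$. In appendix A we show that

$$
\alpha_n(q)\le \frac{C}{qR}\qquad(0<q\le R), \tag{3.1}
$$

and that, uniformly as $qR\to\infty$ and $q/R\to0$,

$$
\pi qR\,\alpha_n(q)=1+\sin2\theta_n(q)+o(1). \tag{3.2}
$$

The oscillating term in (3.2) averages out of $X_n$, but it controls the ground state.

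### B. A lower bound on the energy

Since $W_n\ge0$, the operator $H_+$ is non-negative. Hence, for every $n$,

$$
e_n\ge-X_n/2. \tag{3.3}
$$

We now evaluate $X_n$ for a finite range potential. Using (3.1) for $q\le R$ and the normalization of $\alpha_n$ for $q>R$, we have for any $Q\ge1$

$$
\int_{q>Q/d}\frac{d^2q}{(2\pi)^2}W_n(q)\le \frac{Cd}{R}\left[Q^{-\beta}+(dR)^{-\beta}\right]. \tag{3.4}
$$

By (3.1), the region $q<1/(Qd)$ contributes at most $Cd/(RQ)$.

In the remaining region, (3.2) applies. As a function of $x=qd$, the phase has a monotone derivative of order $R/d\to\infty$, so the sine drops out of the integral. Letting $Q\to\infty$ gives

$$
X_n=\frac{1+o(1)}{2\pi^2R}\int_0^\infty\tilde V(q)\,dq . \tag{3.5}
$$

In particular, $X_n$ is of order $d/R$.

## IV. CHARGE-DENSITY WAVES AND THE GROUND-STATE ENERGY

In this section we show that the bound (3.3) is asymptotically exact.

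**Result 1.** *For every finite range potential (2.4) and every $0<\nu<1$, both $e_n$ and $e_n^{\rm HF}$ equal*

$$
-\frac{1+o(1)}{4\pi^2R}\int_0^\infty\tilde V(q)\,dq\qquad(n\to\infty). \tag{4.1}
$$

For example, $V(r)=V_0e^{-r/d}$ gives $-V_0d/(2\pi R)$.

To prove this, we need determinants with $\langle H_+\rangle/N=o(X_n)$. A stripe pattern suggests the difficulty. By (3.2), the zeros of the form factor lie at $qR\simeq3\pi/4$ modulo $\pi$. If the fundamental is placed at a zero, the third harmonic falls at a maximum. We avoid this by using a profile with no collinear harmonics.

### A. The density profile

Define functions of angles $\varphi_1,\varphi_2,\dots$ by

$$
F_0=\nu,\qquad F_j=F_{j-1}+F_{j-1}(1-F_{j-1})\cos\varphi_j . \tag{4.2}
$$

This is a bounded variant of a Riesz product. It has three properties.

First, $0\le F_j\le1$ by induction, and the mean of $F_j$ over the angles is $\nu$.

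Second, $F_j$ becomes concentrated near $0$ and $1$. Let $\sigma_j$ be the mean of $F_j(1-F_j)$. Averaging over $\varphi_j$ and using the Cauchy-Schwarz inequality,

$$
\sigma_j=\sigma_{j-1}-\tfrac12\overline{F_{j-1}^2(1-F_{j-1})^2}\le\sigma_{j-1}-\tfrac12\sigma_{j-1}^2 .
$$

Thus $1/\sigma_j\ge1/\sigma_{j-1}+1/2$, and

$$
\sigma_J\le 2/(J+8). \tag{4.3}
$$

Third, $F_J-\nu$ is a finite sum of harmonics $e^{i\mathbf m\cdot\boldsymbol\varphi}$. Each $\mathbf m$ belongs to the set $\mathcal M$ of vectors in $\mathbb Z^J$ with $|m_j|\le2^J$ whose last non-zero component is $\pm1$. Two members of $\mathcal M$ are parallel only if they agree up to sign.

### B. The wavevectors

For $\mathbf k_1,\dots,\mathbf k_J\in\mathbb R^2$, put $\omega_{\mathbf m}=|\sum_jm_j\mathbf k_j|$, and keep one $\mathbf m$ from each pair $\pm\mathbf m$ in $\mathcal M$. For almost every choice of the $\mathbf k_j$, these lengths are linearly independent over the rationals.

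To see this, regard $\omega_{\mathbf m}$ as a function on $\mathbb R^{2J}$. It is analytic except on the subspace $Z_{\mathbf m}$ where it vanishes, and it is not differentiable there. These subspaces have codimension two and are distinct for non-parallel $\mathbf m$.

A non-trivial combination of the $\omega_{\mathbf m}$ is therefore not identically zero: it fails to be differentiable at a generic point of any $Z_{\mathbf m}$ whose coefficient is non-zero. The complement of the subspaces is connected, so by analyticity the combination vanishes only on a set of measure zero. There are countably many rational combinations, which proves the claim.

Fix such a choice of the $\mathbf k_j$, and a large constant $w_0$. We take as our profile

$$
f(\mathbf x)=F_J\!\left(\frac{t\,\mathbf k_1\cdot\mathbf x}{w},\dots,\frac{t\,\mathbf k_J\cdot\mathbf x}{w}\right)=\sum_{\mathbf G}f_{\mathbf G}e^{i\mathbf G\cdot\mathbf x},\qquad w=w_0\max(1,1/d), \tag{4.4}
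$$

with $1\le t\le2$. Its non-zero wavevectors have lengths $G=t\omega_{\mathbf m}/w$. Distinct $\mathbf m$ give distinct wavevectors, so $f$ has mean $\nu$ and $f(1-f)$ has mean $\sigma_J$.

By the Kronecker-Weyl theorem, the phases $2y\omega_{\mathbf m}$ are jointly equidistributed modulo $2\pi$ as $y$ runs over the positive reals. Hence, for any $\delta>0$, every interval $[S,2S]$ with $S$ sufficiently large contains a $y$ at which $1+\sin(2y\omega_{\mathbf m})<\delta$ for all $\mathbf m$.

We apply this with $S=R/w$, which tends to infinity, and $y=tS$. Together with (3.2), it shows that $t=t_n$ can be chosen so that

$$
\max_{\mathbf G\neq0}\,GR\,\alpha_n(G)\to0\qquad(n\to\infty). \tag{4.5}
$$

By (3.5), $W_n(G)/X_n\le C\,[d\,v(Gd)/G]\,GR\,\alpha_n(G)$. The factor in brackets is bounded independently of $n$. For $d\le1$ this holds because $d/G=w_0/(t\omega_{\mathbf m})$. For $d\ge1$ it holds because $xv(x)$ is bounded and $G$ is bounded below. Therefore

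$$
\max_{\mathbf G\ne0}W_n(G)/X_n\to0. \tag{4.6}
$$

On a finite torus we replace $\nu$ by $N/N_\phi$, and each $t\mathbf k_j/w$ by the nearest allowed wavevector. These changes vanish in the thermodynamic limit. On large tori, all wavevectors satisfy $G\le g$, where $g=3\max_{\mathbf m}\omega_{\mathbf m}/w$.

### C. Slater determinants

Let $\gamma=\sum_a\lambda_a|a\rangle\langle a|$ be a one-particle density matrix, with orthonormal orbitals $|a\rangle$, $0\le\lambda_a\le1$ and $\sum_a\lambda_a=N$. We turn it into a random determinant by pairwise rounding [10]. A similar step underlies Lieb's variational principle [11].

Choose two fractional occupations and replace them by $\lambda_a+\delta$ and $\lambda_b-\delta$. The random variable $\delta$ has mean zero and two possible values, namely the largest steps in either direction that keep both occupations in $[0,1]$. At least one occupation becomes an integer. Repeating this, we reach occupations $\xi_a\in\{0,1\}$ with sum $N$.

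Write $\mathbb E$ for the average over the rounding. Each step preserves the mean of every occupation, and does not increase the mean product of any two distinct occupations. So $\mathbb E\xi_a=\lambda_a$, and the covariance matrix $\Gamma$ of the $\xi_a$ has $\Gamma_{ab}\le0$ for $a\neq b$. Its rows sum to zero, which gives

$$
\sum_{b\ne a}|\Gamma_{ab}|=\Gamma_{aa}=\lambda_a(1-\lambda_a). \tag{4.7}
$$

In the determinant with occupations $\xi_a$, writing $\tau_{ba}=\langle b|\tau_{\mathbf q}|a\rangle$,

$$
\langle\rho_{\mathbf q}^\dagger\rho_{\mathbf q}\rangle=\Big|\sum_a\xi_a\tau_{aa}\Big|^2+\sum_{a\ne b}\xi_a(1-\xi_b)|\tau_{ba}|^2 . \tag{4.8}
$$

We average this using (4.7) and $|\tau_{ba}|\le1$. The covariances contribute at most $2\,{\rm tr}\,\gamma(1-\gamma)$ to the first term and ${\rm tr}\,\gamma(1-\gamma)$ to the second. Thus

$$
\mathbb E\langle\rho_{\mathbf q}^\dagger\rho_{\mathbf q}\rangle\le|{\rm tr}\,\gamma\tau_{\mathbf q}|^2+{\rm tr}\,\gamma\tau_{\mathbf q}^\dagger(1-\gamma)\tau_{\mathbf q}+3\,{\rm tr}\,\gamma(1-\gamma). \tag{4.9}
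$$

At least one of the determinants has an energy no greater than the average.

### D. The energy

We choose

$$
\gamma=\sum_{\mathbf G}\gamma_{\mathbf G}\tau_{\mathbf G},\qquad\gamma_{\mathbf G}=f_{\mathbf G}e^{-G^2/4}.
$$

This operator is the projection of $f(\mathbf r)$ onto the lowest Landau level, so $0\le\gamma\le1$. On a large torus ${\rm tr}\,\gamma=N$, and (2.1) gives

$$
\sigma\equiv\frac{{\rm tr}\,\gamma(1-\gamma)}{N_\phi}=f_0-\sum_{\mathbf G}|\gamma_{\mathbf G}|^2\le\sigma_J+\frac{g^2}{2},
$$

$$
\frac{{\rm tr}\,\gamma\tau_{\mathbf q}^\dagger(1-\gamma)\tau_{\mathbf q}}{N_\phi}=\sigma+\sum_{\mathbf G}|\gamma_{\mathbf G}|^2\big[1-\cos(\mathbf q\wedge\mathbf G)\big]\le\sigma+\min\Big(2,\frac{q^2g^2}{2}\Big).
$$

We have used $\sum|f_{\mathbf G}|^2\le1$.

The first term of (4.9) is non-zero only at the wavevectors $-\mathbf G$ and their translates by $L_y\mathbb Z\times L_x\mathbb Z$. The translates do not contribute in the thermodynamic limit, because $W_n$ has a Gaussian tail. In that limit,

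$$
\frac{\mathbb E\langle H_+\rangle}{N_\phi}\le\frac1{4\pi}\sum_{\mathbf G\ne0}W_n(G)|f_{\mathbf G}|^2+\frac12\int\frac{d^2q}{(2\pi)^2}W_n(q)\Big[4\sigma+\min\Big(2,\frac{q^2g^2}{2}\Big)\Big]. \tag{4.10}
$$

The sum is $o(X_n)$ by (4.6). We split the integral at $q=Q/d$ and use (3.4). Both $g$ and $g/d$ are at most $g_0=3\max_{\mathbf m}\omega_{\mathbf m}/w_0$, so

$$
\limsup_{n\to\infty}\ \nu\,\frac{e_n^{\rm HF}+X_n/2}{X_n}\le\frac{4}{J+8}+g_0^2+\frac{Q^2g_0^2}{4}+CQ^{-\beta}. \tag{4.11}
$$

The left side does not depend on $w_0$, $Q$ or $J$. Sending these to infinity, in that order, shows that it is at most zero. Since $-X_n/2\le e_n\le e_n^{\rm HF}$, Eq. (3.5) now gives Result 1.

This is consistent with the diagrammatic analysis of MC, which expands around the uniform state. The states constructed here break translational symmetry.

## V. STRUCTURE OF THE GROUND STATE

Result 1 leaves open whether a quite different state, such as a correlated liquid, could reach the same energy. We now exclude this for a fixed potential.

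Let

$$
\nu_0(\mathbf x)=\frac1{N_\phi}\sum_{\mathbf k}e^{-k^2/4}e^{-i\mathbf k\cdot\mathbf x}\rho_{\mathbf k}. \tag{5.1}
$$

The corresponding one-particle operator $\Pi_{\mathbf x}$ is the projection of $2\pi\delta(\mathbf r-\mathbf x)$ onto the lowest level. It is positive and of rank one, and its trace $\zeta(\mathbf x)$ tends uniformly to $1$ on large tori. Thus $\nu_0(\mathbf x)$ is $\zeta(\mathbf x)$ times the occupation number of a coherent state, and $\|\nu_0(\mathbf x)\|\le2$.

We define the local filling factor $\nu_r(\mathbf x)$ as the average of $\nu_0$ over a disc of radius $r$ centred at $\mathbf x$. In the thermodynamic limit its spectrum lies in $[0,1]$.

**Result 2.** *Let $\tilde V$ satisfy (2.4) or (2.5), be independent of $n$, and be strictly positive for $q>0$. For every $r$ and $\epsilon>0$ there is a $\delta>0$ with the following property. For all sufficiently large $n$, and then all sufficiently large tori, every state with energy per electron at most $-X_n/2+\delta/R$ obeys*

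$$
\frac1A\int d^2x\,\big\langle\nu_r(\mathbf x)\,[1-\nu_r(\mathbf x)]\big\rangle\le\epsilon . \tag{5.2}
$$

In words, a disc of any fixed size is, with high probability, almost full or almost empty.

### A. An inequality for the density operators

The obstacle is that $W_n$ vanishes on many circles, where the structure factor might be large at no cost. The algebra (2.1) limits this possibility.

Let $\Omega=-\Omega$ be any set of wavevectors in the disc $q\le Q$, with $Q\ge2$. In appendix B we prove that, on large tori,

$$
\frac1A\sum_{\mathbf k}Y(\mathbf k)\rho_{\mathbf k}^\dagger\rho_{\mathbf k}\le\frac{C_Q}{A}\sum_{\mathbf q\in\Omega}\rho_{\mathbf q}^\dagger\rho_{\mathbf q},\qquad
Y(\mathbf k)=\frac1A\sum_{\mathbf p:\ \mathbf p,\,\mathbf k-\mathbf p\in\Omega}s(\mathbf p,\mathbf k)^2 . \tag{5.3}
$$

The constant $C_Q$ does not depend on $\Omega$. The convolution in $Y$ fills in any narrow gaps in $\Omega$.

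We choose $\Omega$ by deleting from the disc all wavevectors with $q<\eta$ or $1+\sin2\theta_n(q)<\eta$. For large $n$, the deleted region is a finite union of annuli whose area is at most a $Q$-dependent constant times $\sqrt\eta$. On $\Omega$, Eq. (3.2) gives $W_n\ge c(\eta,Q)/R$.

Now let $k\le Q/2$. Every $\mathbf p$ with $p\le2/Q$ has both $\mathbf p$ and $\mathbf k-\mathbf p$ in the disc. It also has $|\mathbf p\wedge\mathbf k|\le1$, so that $\frac12(\mathbf p\wedge\mathbf k)^2\le s^2\le k^2$. If $N_{\rm del}$ wavevectors were deleted, then

$$
Y(\mathbf k)\ge\big(cQ^{-4}-2N_{\rm del}/A\big)k^2 .
$$

For sufficiently small $\eta$, the bracket is at least $cQ^{-4}/2$. Combining this with (5.3), we obtain for large $n$ and large tori

$$
H_+\ge\frac{c_Q}{RA}\sum_{k\le Q/2}k^2\rho_{\mathbf k}^\dagger\rho_{\mathbf k}. \tag{5.4}
$$

### B. The local filling factor

Let $\phi(\mathbf k)$ be the Fourier transform of the normalized indicator function of a disc of radius $r$. It satisfies $1-|\phi|^2\le\min(1,r^2k^2)$. We use $\nu_0^2=\zeta\nu_0$, the equality of the spatial averages of $\nu_0$ and $\nu_r$, and Parseval's theorem. Up to a term that vanishes in the thermodynamic limit, the left side of (5.2) is then

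$$
\frac1{N_\phi^2}\sum_{\mathbf k}e^{-k^2/2}\big(1-|\phi(\mathbf k)|^2\big)\langle\rho_{\mathbf k}^\dagger\rho_{\mathbf k}\rangle . \tag{5.5}
$$

The energy condition gives $\langle H_+\rangle\le2N\delta/R$ on large tori. By (5.4), the terms with $k\le Q/2$ contribute at most $4\pi r^2\delta/c_Q$.

For the other terms, note that $\Pi_{\mathbf x}\tau_{\mathbf q}$ has rank one for any $\mathbf q$. Its second quantization has norm at most $2$, by Fermi statistics. Parseval's theorem in $\mathbf x$ then gives, in every state,

$$
\frac1{N_\phi^2}\sum_{\mathbf k}e^{-|\mathbf k-\mathbf q|^2/2}\langle\rho_{\mathbf k}^\dagger\rho_{\mathbf k}\rangle\le4 .
$$

So the sum of $\langle\rho_{\mathbf k}^\dagger\rho_{\mathbf k}\rangle/N_\phi^2$ over any unit disc is bounded by a constant. The terms of (5.5) with $k>Q/2$ therefore contribute an amount that tends to zero as $Q\to\infty$, uniformly in the state. Choosing first $Q$ and then $\delta$ proves Result 2.

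By Result 1, and by Result 3 below, the energy condition holds for exact ground states. It also holds for Gibbs states whose temperature is a sufficiently small multiple of $1/R$, since the entropy is at most $N_\phi\ln2$.

Conversely, suppose that a state has $\nu_r$ close to $\nu$ in mean square for some fixed $r$. It violates (5.2), and so lies above the ground state by an energy of order $1/R$ per electron. This applies to uniform liquids, to the Tao-Thouless state, and to any CDW whose period is a fixed multiple of $l$.

## VI. EXTENSION TO THE COULOMB INTERACTION

For a $1/r$ tail, $X_n$ is of order $(\ln R)/R$, while the energy differences in Result 2 are of order $1/R$. We therefore need the energy to higher relative accuracy.

**Result 3.** *For a potential satisfying (2.5), and square tori with $N_\phi$ a power of four, both $e_n$ and $e_n^{\rm HF}$ equal $-X_n/2+o(1/R)$.*

The new difficulty is the charge noise introduced by rounding, which is costly at small $q$. We suppress it by rounding locally.

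### A. A localized basis

Write $N_\phi=K^2$ and $\mathbf q=(2\pi/L)(q_1,q_2)$. In the Landau basis, $\tau_{\mathbf q}|m\rangle=e^{2\pi iq_1m/N_\phi}|m+q_2\rangle$, up to a phase independent of $m$. We use the orthonormal Gabor basis

$$
|a\rangle=K^{-1/2}\sum_{m=0}^{K-1}e^{-2\pi ia_2m/K}|a_1K+m\rangle,\qquad a\in\mathbb Z_K^2,
$$

and assign $|a\rangle$ the position $\mathbf x_a=\sqrt{2\pi}\,a$. Its matrix elements are geometric sums, with the following properties.

(i) The diagonal elements are $\tau_{aa}=\Phi(\mathbf q)e^{i\mathbf q\cdot\mathbf x_a}$, with $1-|\Phi(\mathbf q)|^2\le Cq$.

(ii) The operators $\tau_{\mathbf h}$ with $\mathbf h\in\sqrt{2\pi}\,\mathbb Z^2$ permute the basis transitively, up to phases. Hence $\sum_{\mathbf h}|\Phi(\mathbf q+\mathbf h)|^2=1$, where $\mathbf h$ is taken modulo $L\mathbb Z^2$.

(iii) The element $\tau_{ba}$ vanishes except for two values of $b_1$, both within $q+1$ of $a_1$. Its modulus is at most $1/(2y)$, where $y$ is the distance from $b_2-a_2+q_1/K$ to $K\mathbb Z$. Hence $\sum_{|b-a|>D}|\tau_{ba}|^2\le C/D$ for $D\ge2q+4$.

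We take $\lambda_a=f(\mathbf x_a)$, with $f$ as in section IV B and $w=w_0$ large enough that $g\le1/64$. Lattice averages of $f$ and $f^2$ then equal their spatial averages. In particular, $\sum\lambda_a=N$ and ${\rm tr}\,\gamma(1-\gamma)=N_\phi\sigma_J$.

### B. The energy

Let $I(\mathbf q)=\big[\mathbb E\langle\rho_{\mathbf q}^\dagger\rho_{\mathbf q}\rangle-|{\rm tr}\,\gamma\tau_{\mathbf q}|^2\big]/N_\phi$. By (4.9), $I\le4$ everywhere. We need two sharper bounds.

Bernstein's inequality gives $|\nabla f|\le g$. Property (iii), with $D=g^{-1/2}$, then yields $\sum_b|\lambda_a-\lambda_b||\tau_{ba}|^2\le C\sqrt g$ for $q\le Q\equiv g^{-1/2}/4$. Inserting this in (4.9),

$$
I(\mathbf q)\le C\epsilon\quad(q\le Q),\qquad\epsilon=\sigma_J+\sqrt g . \tag{6.1}
$$

Next, we carry out the rounding within nested square blocks of sides $2,4,\dots,K$, leaving at most one fractional occupation in each block. Each block needs at most three steps. A step in a block of side $2^j$ changes $\sum_a\lambda_ae^{i\mathbf q\cdot\mathbf x_a}$ by a quantity whose squared modulus is at most $\min(4,Cq^24^j)\le Cq2^j$.

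The changes are martingale increments, so their variances add. The total variance is at most $\sum_j3N_\phi4^{-j}Cq2^j\le CN_\phi q$. By (i), the second term of (4.8) is at most $N(1-|\Phi|^2)\le CNq$. Therefore

$$
I(\mathbf q)\le Cq. \tag{6.2}
$$

The remaining term, $|{\rm tr}\,\gamma\tau_{\mathbf q}|^2$, has peaks of weight $N_\phi^2|f_{\mathbf G}|^2|\Phi(\mathbf G+\mathbf h)|^2$ at $\mathbf q=\mathbf G+\mathbf h$. Those with $\mathbf h=0$ cost $o(1/R)$ per flux quantum, by (4.5). By (i) and (ii), the others carry a fraction at most $Cg$ of the weight. They lie at $q\ge1$, where $W_n\le C/R$.

Collecting terms, and using (3.1) for $q\le R$ and the normalization of $\alpha_n$ for $q>R$,

$$
\begin{aligned}
\limsup_{n\to\infty}R\,\nu\,\big(e_n^{\rm HF}+X_n/2\big)&\le C\Big[g+\int_0^Q\tilde V\min(q,\epsilon)\,dq+\int_Q^\infty\tilde V\,dq\Big]\\
&\le C\big[g+\epsilon(1+|\ln\epsilon|)+g^{\beta/2}\big].
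\end{aligned}
$$

The constant is independent of $J$ and $w_0$. Letting $w_0\to\infty$ and then $J\to\infty$, and recalling (3.3), proves Result 3.

## VII. SUMMARY

We have found the large-$n$ ground-state energy for interactions with a non-negative Fourier transform and range $\lambda_F\ll d\ll R$, and for the Coulomb interaction in a well of finite width. At every filling fraction, the energy per electron is asymptotically that of the full level, and Slater determinants attain it. For a fixed potential with a strictly positive transform, the exact ground state separates into full and empty domains much larger than $l$. The competition between uniform states and such domain states, raised by MC, is thus decided in favour of the domains.

The results have three limitations.

- We obtain no rate of convergence. The construction tunes many Bragg peaks at once and may need extremely large $n$, so it does not conflict with the stripes and bubbles seen at moderate $n$.
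- We show that quasiperiodic states attain the limiting energy, but not that the exact ground state has quasiperiodic long-range order.
- We do not treat potentials whose transform changes sign, such as the box potential, or decays only as $1/q$, such as the strictly two-dimensional Coulomb interaction. The hardcore potential also lies outside our assumptions.

## APPENDIX A: BOUNDS ON THE FORM FACTOR

We use the Liouville-Green method. Put $u(q)=q^{1/2}e^{-q^2/4}L_n(q^2/2)$ and $\kappa=(R^2-q^2/4)^{1/2}$. Laguerre's equation becomes $u''+(\kappa^2+1/4q^2)u=0$. The function

$$
z=\big(\kappa^{1/2}u+i\kappa^{-1/2}u'\big)e^{i\theta_n}
$$

therefore obeys

$$
|z'|\le\Big(\frac{|\kappa'|}{2\kappa}+\frac1{4\kappa q^2}\Big)|z| .
$$

For $t\ge1$ and $t/R\le q\le R$, the integral of the bracket from $t/R$ to $q$ is $O(1/t+q^2/R^2)$. By Gronwall's inequality, this also bounds the relative change in $z$.

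As $n\to\infty$, $L_n(t^2/2R^2)\to J_0(t)$ locally uniformly for complex $t$ (Ref. [12], Theorem 8.1.3), so the derivatives also converge. The large-argument expansion of $J_0$ then gives

$$
\lim_{n\to\infty}z(t/R)=\sqrt{2/\pi}\,e^{i\pi/4}+O(1/t).
$$

Taking $t=1$ shows that $|z|\le C$ on $[1/R,R]$. Since $q\kappa\alpha_n=[{\rm Re}(ze^{-i\theta_n})]^2$, this proves (3.1) there. For $q<1/R$, Eq. (3.1) follows from $\alpha_n\le1$.

Taking $t$ large shows that $z\to\sqrt{2/\pi}\,e^{i\pi/4}$ uniformly as $qR\to\infty$ and $q/R\to0$. This is (3.2).

## APPENDIX B: PROOF OF THE COMMUTATOR INEQUALITY

For a many-electron vector $\psi$, let

$$
E=\frac1A\sum_{\mathbf q\in\Omega}\|\rho_{\mathbf q}\psi\|^2,\qquad
D=\frac1{A^2}\sum_{\mathbf p,\mathbf q\in\Omega}\big\|[\rho_{\mathbf p},\rho_{\mathbf q}]\psi\big\|^2 .
$$

By (2.1), the inequality (5.3) is the statement $D\le C_QE$.

Expanding one commutator and exchanging $\mathbf p$ and $\mathbf q$ in the second term,

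$$
D=\frac2{A^2}\sum_{\mathbf p,\mathbf q\in\Omega}\big\langle\rho_{-\mathbf p}[\rho_{\mathbf p},\rho_{\mathbf q}]\psi,\ \rho_{\mathbf q}\psi\big\rangle .
$$

We move $\rho_{-\mathbf p}$ to the right, using $[\rho_{-\mathbf p},[\rho_{\mathbf p},\rho_{\mathbf q}]]=s^2\rho_{\mathbf q}$. This gives

$$
D=\frac2A\sum_{\mathbf q\in\Omega}\langle B_{\mathbf q}\psi,\rho_{\mathbf q}\psi\rangle+\frac2{A^2}\sum_{\mathbf p,\mathbf q\in\Omega}s(\mathbf p,\mathbf q)^2\|\rho_{\mathbf q}\psi\|^2,\qquad
B_{\mathbf q}=\frac iA\sum_{\mathbf p\in\Omega}s(\mathbf p,\mathbf q)\rho_{\mathbf p+\mathbf q}\rho_{-\mathbf p}.
$$

The second term is at most $8(|\Omega|/A)E\le C_QE$. By the Cauchy-Schwarz inequality, it remains to show that

$$
\frac1A\sum_{\mathbf q\in\Omega}\|B_{\mathbf q}\psi\|^2\le C_QE. \tag{B1}
$$

Let $\chi$ be smooth, compactly supported, and equal to $1$ for $q\le Q$. Set $B(\mathbf x)=A^{-1}\sum_{\mathbf q}\chi(\mathbf q)e^{-i\mathbf q\cdot\mathbf x}B_{\mathbf q}$. By Parseval's theorem, the left side of (B1) is at most $\int d^2x\,\|B(\mathbf x)\psi\|^2$, the integral being over the torus.

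Since $\chi$ is smooth with compact support, we can write

$$
i\chi(\mathbf k-\mathbf p)\,s(\mathbf p,\mathbf k)=e^{-k^2/4}\int_{\mathbb R^2}d^2y\,u(\mathbf y,\mathbf p)\,e^{-i\mathbf k\cdot\mathbf y},\qquad|u(\mathbf y,\mathbf p)|\le C_Q(1+y)^{-3},
$$

uniformly for $p\le Q$. Substituting $\mathbf k=\mathbf p+\mathbf q$ and using (5.1),

$$
B(\mathbf x)=\int_{\mathbb R^2}\frac{d^2y}{2\pi}\,\nu_0(\mathbf x+\mathbf y)\,U(\mathbf x,\mathbf y),\qquad
U(\mathbf x,\mathbf y)=\frac1A\sum_{\mathbf p\in\Omega}u(\mathbf y,\mathbf p)e^{i\mathbf p\cdot\mathbf x}\rho_{-\mathbf p}.
$$

Parseval's theorem and the symmetry of $\Omega$ give $\int d^2x\,\|U(\mathbf x,\mathbf y)\psi\|^2\le C_Q^2(1+y)^{-6}E$. Finally, $\|\nu_0\|\le2$ and Minkowski's inequality give

$$
\Big(\int d^2x\,\|B(\mathbf x)\psi\|^2\Big)^{1/2}\le C_QE^{1/2}\int\frac{d^2y}{\pi}(1+y)^{-3}.
$$

The last integral is finite, which proves (B1) and hence (5.3).
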